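\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newcommand{\nova}{NO$\nu$A}
\newcommand{\dcp}{\delta_{\rm CP}}
\newcommand{\rT}{{\rm T}}
\newcommand{\rN}{{\rm N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{How much of the \nova--T2K tension can non-unitary mixing remove?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the effect of non-unitary mixing on the normal-hierarchy tension between \nova\ and T2K by two exact inequalities. The first limits the change in the ratio of the two $\nu_e$ signals, for all nine non-unitary parameters at once and for any matter profile. The second holds for any model and any data. It shows that a rate discrepancy absorbed by a model must reappear as a spectral distortion, apart from a term that measures the violation of $L/E$ scaling. We evaluate both at leading order in a simple beam model. Parameters within present limits change the T2K-to-\nova\ signal ratio by about $10\%$ at most, whereas the measured ratio is about $50\%$ above the prediction. Removing the discrepancy with $\alpha_{10}$ requires $|\alpha_{10}|\gtrsim0.15$, almost twice the limit set by the same experiments. If the spectra have their standard shapes, the recently proposed value $|\alpha_{10}|=0.06$ lowers a $2.0\,\sigma$ tension to no less than $1.6\,\sigma$. Under the same condition, any modification by a common function of $L/E$ leaves at least about $80\%$ of the $\chi^2$ of the tension, whatever its size and whatever the exposures.
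\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Three-flavour oscillations depend on the angles $\theta_{12}$, $\theta_{13}$, $\theta_{23}$, the phase $\dcp$, and the splittings $\Delta_{ij}=m_i^2-m_j^2$. The value of $\dcp$, the octant of $\theta_{23}$, and the choice between normal (NH) and inverted (IH) hierarchy are still open. The accelerator experiments \nova\ and T2K address all three through $\nu_\mu\to\nu_e$ appearance \cite{NOvA,Joint}, but for NH they prefer different values of $\dcp$. A global analysis of December 2026 puts the tension at $2.1\,\sigma$ for NH and $0.4\,\sigma$ for IH, while the global data favour NH \cite{NuFit7}.

Non-unitary mixing has been proposed as a remedy \cite{Miranda}. Yu, Guan, Rahaman and Ilic \cite{Yu} fitted three non-unitary parameters, one at a time. They concluded that the tension is reduced for $|\alpha_{10}|=0.06$, a value outside the global $90\%$ limit. Forero, Giunti, Ternes and T\'ortola \cite{Forero} had found no relief in a fit to earlier data that included short-baseline constraints. It has also been argued that a solution should act through the matter effect, which is the main difference between the experiments \cite{Denton,Chatterjee}. These conclusions rest on particular fits or on qualitative reasoning. We know of no bound on how much relief non-unitary mixing can give.

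In this paper we derive such bounds. They cover the six parameters left out of ref.~\cite{Yu}, with all parameters varied together. One of them needs no limit on the size of the $L/E$-dependent part of the new physics. They show that $|\alpha_{10}|=0.06$ would not resolve the tension even if it were allowed. Two of the ingredients are old. Comparing experiments at equal $L/E$ to isolate matter effects goes back to refs.~\cite{Arafune,MNP}. Equalising the responses of two detectors, so that an unknown probability cancels, was introduced for solar neutrinos in refs.~\cite{Villante,Fogli}.

Section~\ref{sec:nu} sets up non-unitary mixing. Section~\ref{sec:results} states the bounds and applies them, section~\ref{sec:future} treats larger exposures, and section~\ref{sec:concl} concludes. The proofs are in Appendix~\ref{app:details}. The theorems are exact. The numbers are analytic estimates from published event totals (Appendices~\ref{app:uni} and \ref{app:prob}), and no new fit or simulation has been performed.

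\section{Non-unitary mixing}
\label{sec:nu}

We write the mixing matrix of the three light neutrinos in triangular form \cite{Xing,Escrihuela}, with the indices of ref.~\cite{Yu}:
\begin{equation}
N=\Lambda U,\qquad
\Lambda=\begin{pmatrix}\alpha_{00}&0&0\\ \alpha_{10}&\alpha_{11}&0\\ \alpha_{20}&\alpha_{21}&\alpha_{22}\end{pmatrix}.
\end{equation}
Here $U$ is unitary, the $\alpha_{ii}$ are positive, and the other entries are complex. Define $D=1-\Lambda\Lambda^\dagger$, with diagonal entries $d_e,d_\mu,d_\tau$, and $K=1-\Lambda^\dagger\Lambda$. The two matrices have the same eigenvalues and agree to first order in $\Lambda-1$. If $N$ is a block of a larger unitary matrix, both are positive semidefinite. This gives the known relations \cite{Blennow17}
\begin{equation}
\alpha_{00}|\alpha_{10}|\le\sqrt{d_ed_\mu},\qquad
\alpha_{00}|\alpha_{20}|\le\sqrt{d_ed_\tau}.
\label{eq:cs}
\end{equation}

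Percent-level effects are possible only if the extra states are light and their oscillations average out \cite{Blennow17,Blennow25}. For this case we take as the allowed region
\begin{equation}
D\ge0,\quad d_e\le0.017,\quad d_\mu\le0.041,\quad d_\tau\le0.06 .
\label{eq:box}
\end{equation}
It is based on three $90\%$ limits, each derived under its own assumptions: $\sin^2\theta_{14}\le0.0168$ from solar data \cite{Goldhagen}, $|U_{\mu4}|^2<0.041$ from Super-Kamiokande \cite{SK}, and $1-\alpha_{22}<0.027$ from DeepCore \cite{DeepCore}. In this region $|\alpha_{10}|<0.027$, $|\alpha_{20}|<0.033$ and $\tr D\le0.118$. Tighter limits \cite{Blennow25} only strengthen our conclusions.

Let $x\in[0,1]$ be the fraction of the baseline $L$ travelled. The matter term of the Hamiltonian is $\Lambda^\dagger(V_c\Pi_e-V_n)\Lambda$, where $\Pi_e$ projects on $\nu_e$, $V_c=\sqrt2G_Fn_e$ and $V_n=G_Fn_n/\sqrt2$. Since $\Lambda^\dagger\Pi_e\Lambda=\alpha_{00}^2\Pi_e$, non-unitarity adds to $LH$ the energy-independent Hermitian matrix
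\begin{equation}
W(x)=L\,[V_n(x)K-V_c(x)\,d_e\Pi_e].
\label{eq:W}
\end{equation}
Let $S$ and $S^0$ be the evolution matrices with and without $W$. The appearance amplitude is $(\Lambda S\Lambda^\dagger)_{e\mu}$, so that
\begin{equation}
P_{\mu e}=\rho\,|S_{e\mu}+\epsilon S_{ee}|^2,\qquad \epsilon=\alpha_{10}^*/\alpha_{11}.
\label{eq:P}
\end{equation}
The constant $\rho\simeq1$ depends on how flux and cross section are normalised \cite{Blennow25}. It is common to both experiments and cancels in their ratio. Averaged-out states also add a constant of at most $d_ed_\mu<10^{-3}$ to both probabilities \cite{Fong}, which we omit.

\section{Results}
\label{sec:results}

The tension comes mainly from the $\nu_e$ samples \cite{Yu}, and we use only these. Fix any values of the standard parameters. For $X=\rT$ (T2K) or $\rN$ (\nova), let $\bm s_X$ be the binned signal for unitary mixing, $\bm\lambda_X$ the signal in the model under test, and $\bm n_X$ the data minus the background. We hold the backgrounds and the covariance matrices $C_X$ fixed. With $(\bm p,\bm q)=\bm p^TC_X^{-1}\bm q$, we have $\chi_X^2=(\bm n_X-\bm\lambda_X,\bm n_X-\bm\lambda_X)$.

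The measured and predicted rates, relative to unitary mixing, are
\begin{equation}
\hat r_X=\sigma_X^2(\bm s_X,\bm n_X),\qquad \bar r_X=\sigma_X^2(\bm s_X,\bm\lambda_X),
\end{equation}
where $\sigma_X^2=1/(\bm s_X,\bm s_X)$ is the variance of $\hat r_X$. With $\sigma^2=\sigma_\rT^2+\sigma_\rN^2$, define
\begin{equation}
Z_0=\frac{\hat r_\rT-\hat r_\rN}{\sigma},\qquad z=\frac{\bar r_\rT-\bar r_\rN}{\sigma}.
\end{equation}
Thus $Z_0$ is the rate tension for unitary mixing, and $z$ is the part of it that the model absorbs. For NH the measured T2K-to-\nova\ signal ratio is $45$--$65\%$ above the prediction, depending on $\dcp$. We use $Z_0=2.0$, the smallest value found in Appendix~\ref{app:uni}, and $\sigma=0.18$.

The model also distorts the spectra by $\bm\lambda_X^\perp=\bm\lambda_X-\bar r_X\bm s_X$. Define
\begin{equation}
y^2=\sum_X(\bm\lambda^\perp_X,\bm\lambda^\perp_X),\qquad
\xi=\frac1y\sum_X(\bm\lambda^\perp_X,\bm n_X),
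\end{equation}
with $\xi=0$ if $y=0$. Here $y$ is the expected significance of the distortion, and $\xi$ is the significance with which the data show it. We measure the remaining tension by
\begin{equation}
Z^2=\chi_\rT^2+\chi_\rN^2-\chi^2_{\rm free},\qquad Z\ge0.
\end{equation}
Here $\chi^2_{\rm free}$ is the minimum for the predictions $r_X\bm s_X+t\bm\lambda_X^\perp$, with $r_\rT$, $r_\rN$ and $t$ free. For unitary mixing with the best common normalisation, $Z^2=Z_0^2$ is the parameter goodness-of-fit statistic \cite{MS} of the two rates. For any model and any data, $Z\ge Z_0-z$ (Appendix~\ref{app:details}).

We first bound $z$. Let $A=S^0_{e\mu}$, and let
\begin{equation}
F=\epsilon S^0_{ee}-i\int_0^1\!dx\,[S^0(1,x)W(x)S^0(x,0)]_{e\mu}.
\label{eq:F}
\end{equation}
If $C_X$ is diagonal apart from a normalisation error, then $\bar r_X=\int\phi_XP_{\mu e}\,dE/\int\phi_X|A|^2dE$ with a weight $\phi_X(E)\ge0$. For a single bin, $\phi_X$ is flux times cross section times efficiency. Define
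\begin{equation}
\langle f,h\rangle_X=\frac{\int\phi_Xf^*h\,dE}{\int\phi_X|A|^2dE},\qquad
\bar P_X=\frac{\int\phi_X|A|^2dE}{\int\phi_X\,dE},
\end{equation}
and let $\|\cdot\|_X$ be the associated norm.

\begin{theorem}
\label{th:rate}
Let $\mu_X=\langle A,F\rangle_X$ and $v_X=\|F-\mu_XA\|_X$. Let $\eta_X=\int_0^1\|W(x)\|dx$, with the operator norm, and $e_X=(\eta_X^2/2+|\epsilon|\eta_X)/\sqrt{\bar P_X}$. For any $\Lambda$, any matter profiles and any integrable weights $\phi_X\ge0$,
\begin{align}
\frac{|\sqrt{\bar r_\rT}-\sqrt{\bar r_\rN}|}{\sqrt\rho}\le{}&
\sqrt{|\mu_\rT-\mu_\rN|^2+(v_\rT-v_\rN)^2}\nonumber\\
&+e_\rT+e_\rN .
\label{eq:th1}
\end{align}
\end{theorem}

Apart from the second-order terms $e_X$, only differences between the experiments enter. These are small. Although $\alpha_{10}$ changes each rate strongly, it changes the two by nearly the same factor. To first order $z=2\re(\mu_\rT-\mu_\rN)/\sigma$, and Appendix~\ref{app:prob} gives
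\begin{equation}
|z|\le13\,|\alpha_{10}|+3.9\,|\alpha_{20}|+0.7\tr D .
\label{eq:z}
\end{equation}
The last term covers $\alpha_{00}$, $\alpha_{11}$, $\alpha_{22}$ and $\alpha_{21}$ for $D\ge0$.

In the region (\ref{eq:box}) this gives $|z|\le0.56$, a change of about $10\%$ in the signal ratio. The terms $e_X$ add about $0.07$ to this bound. The bound is nearly attained. A single sterile neutrino has $D_{\beta\gamma}=U_{\beta4}U^*_{\gamma4}$, which saturates both relations (\ref{eq:cs}) and leaves the phases of $\alpha_{10}$ and $\alpha_{20}$ free. The first two contributions to eq.~(\ref{eq:z}) can therefore be maximised together.

To reach $z=Z_0$ with $\alpha_{10}$ alone, eq.~(\ref{eq:z}) requires $|\alpha_{10}|\gtrsim0.15$. The combined \nova\ and T2K limit of ref.~\cite{Yu} is $|\alpha_{10}|<0.08$ at $90\%$ C.L.

Rates alone still overstate the relief. Most of the coefficient of $|\alpha_{10}|$ arises because the mean $L/E$ of the two beams differs. That difference is smaller than the spread of $L/E$ within each beam, so a model that separates the rates must also distort the spectra. The next result makes this quantitative.

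\begin{theorem}
\label{th:shape}
Let $\bm\omega_X$ be any event weights with $\bm\omega_X\cdot\bm s_X=1$. Define
\begin{equation}
B^2=\frac{\sigma^2}{\sum_X\bm\omega_X^TC_X\bm\omega_X},\qquad
m=\frac{\bm\omega_\rT\cdot\bm\lambda_\rT-\bm\omega_\rN\cdot\bm\lambda_\rN}{\sigma}.
\end{equation}
Then $B\le1$, and for any model and any data
\begin{align}
|z-m|&\le\frac{\sqrt{1-B^2}}{B}\,y,\label{eq:th2a}\\
Z&\ge B\,(Z_0-m)-\sqrt{1-B^2}\;\xi .\label{eq:th2b}
\end{align}
\end{theorem}

Let $u=\ln(L/E)$, and let $r_X(u)$ be the model probability divided by the unitary one. We call the weights \emph{matched} if the two weighted unitary signals have the same distribution $w(u)$ in true $u$. In that case
\begin{equation}
m=\frac1\sigma\int w(u)\,[r_\rT(u)-r_\rN(u)]\,du .
\label{eq:m}
\end{equation}
Hence $m=0$ whenever the model multiplies both probabilities by the same function of $L/E$, however large the change. Matched weights with $B$ close to one exist when the spectra overlap.

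\begin{theorem}
\label{th:overlap}
Take the limit of fine bins, with $C_X$ the sum of a diagonal variance $c_X(u)$ and a signal normalisation error.

(a) Suppose $u$ is measured exactly, and let $p_X\propto s_X^2/c_X$ be normalised to one. For any exposures there are matched weights with
\begin{equation}
B\ge\int\!\sqrt{p_\rT\,p_\rN}\,du .
\label{eq:bc}
\end{equation}
Without normalisation errors, the best matched weights make eq.~(\ref{eq:th2b}) sharp for $m=\xi=0$.

(b) Suppose $c_X\propto s_X$, the signals are Gaussian in true $u$ with widths $\ell_X$ and means a distance $d$ apart, and the resolutions are Gaussian with widths $t_X$. Let $\tau^2=\max_X\ell_X^2t_X^2/(\ell_X^2+t_X^2)$, and assume $b_X^2=\ell_X^2-\tau^2>0$. For any exposures there are matched weights with
\begin{equation}
B^2\ge\frac{2b_\rT b_\rN}{b_\rT^2+b_\rN^2}
\exp\!\left[-\frac{d^2}{2(b_\rT^2+b_\rN^2)}\right].
\label{eq:gauss}
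\end{equation}
\end{theorem}

The integral in eq.~(\ref{eq:bc}) is the Bhattacharyya overlap \cite{Bhatt}. For the beam model of Appendix~\ref{app:prob}, eq.~(\ref{eq:gauss}) gives $B^2\simeq0.79$. If the data have the standard shapes ($\xi=0$), no common function of $L/E$ can remove more than about a fifth of $Z_0^2$. To remove all of it, the data would have to show the associated distortion with $\xi\ge1.9\,Z_0$. This is nearly twice the significance of the tension to be explained.

For non-unitary mixing, $m$ arises only from the different matter effects. It is controlled by Theorem~\ref{th:rate} with $\phi_X\,dE=w\,du/|A|^2$, when this is integrable. Appendix~\ref{app:prob} gives, to first order,
\begin{equation}
|m|\le3.4\,|\alpha_{10}|+4.0\,|\alpha_{20}|+0.8\tr D .
\label{eq:mnum}
\end{equation}
Matching has lowered the coefficient of $|\alpha_{10}|$ by a factor of almost four. Table~\ref{tab:main} collects the resulting bounds.

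\begin{table}[t]
\caption{Lower bounds on the remaining tension $Z$ for $Z_0=2.0$, to first order in the non-unitary parameters. The third column holds for any observed spectra. The last column is eq.~(\ref{eq:th2b}) with $\xi=0$; otherwise subtract $0.46\,\xi$. Second-order terms matter most in the last row.}
\label{tab:main}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Parameters & $|z|\le$ & $Z\ge$ & $|m|\le$ & $Z\ge$\\
\hline
All nine, region (\ref{eq:box}) & 0.56 & 1.4 & 0.32 & 1.5\\
$|\alpha_{10}|=0.03$ alone & 0.39 & 1.6 & 0.10 & 1.7\\
$|\alpha_{10}|=0.06$ alone & 0.78 & 1.2 & 0.20 & 1.6\\
$|\alpha_{10}|=0.08$ alone & 1.04 & 1.0 & 0.27 & 1.5\\
$|\alpha_{10}|=0.15$ alone & 1.95 & 0.0 & 0.51 & 1.3\\
\end{tabular}
\end{ruledtabular}
\end{table}

We have not evaluated $\xi$ from the binned data. The fits of ref.~\cite{Yu} indicate that it is small, since adding $\alpha_{10}$ improves the two separate NH fits by at most $1.4$ units of $\chi^2$ in total. The same fits agree with our conclusion. Their tabulated minima give an NH parameter goodness-of-fit between $3.8$ and $4.2$ for unitary mixing, and $4.0$ with $\alpha_{10}$ (Appendix~\ref{app:uni}). The $1\,\sigma$ regions found there overlap, but this measure of the tension is essentially unchanged.

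\section{Future sensitivity}
\label{sec:future}

The bound on the signal ratio and the overlap bound on $B$ do not depend on exposure. Suppose the present central values persist with five times as many events, the systematic errors stay at $5\%$, and the spectra keep their standard shapes. Then $\sigma$ falls by a factor $1.75$, and $Z_0$ rises to $3.5$. All allowed non-unitary parameters together would leave $Z\gtrsim2.5$. The value $|\alpha_{10}|=0.06$ would leave $Z\gtrsim2.8$.

The proof of Theorem~\ref{th:overlap} also provides a test for a joint analysis. For ideal resolution and variance proportional to the signal, one weights each T2K event by $\sqrt{p_\rN/p_\rT}$ and each \nova\ event by the inverse. The normalised difference $\bm\omega_\rT\cdot\bm n_\rT-\bm\omega_\rN\cdot\bm n_\rN$ has expectation $m\sigma$ in every model. With the resolutions of our beam model included, its error exceeds that of the plain rate comparison by at most $13\%$. A measured value significantly above the bound (\ref{eq:mnum}) would exclude non-unitary mixing with NH throughout the region (\ref{eq:box}).

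\section{Conclusion}
\label{sec:concl}

Non-unitary mixing changes the \nova\ and T2K appearance rates by nearly the same factor. With all nine parameters within present limits, it changes their ratio by about $10\%$ at most, against an observed excess of about $50\%$. Larger values of $|\alpha_{10}|$ help little, because they separate the two rates mainly by distorting the two spectra. This second obstruction applies to every model that acts through a common function of $L/E$. Unless the spectra show such a distortion, a solution for NH must act differently on the two experiments at equal $L/E$, as non-standard matter effects do \cite{Denton,Chatterjee}.

Our results limit what non-unitarity can explain; they do not tighten the limits on the $\alpha_{ij}$ themselves. The numerical coefficients come from a simplified beam model with fixed backgrounds and a Gaussian $\chi^2$. The theorems allow them to be recomputed from the full detector responses without any scan over the non-unitary parameters.

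\appendix

\section{Analysis details}
\label{app:details}

\emph{Proof of Theorem~\ref{th:rate}.} Both $S$ and $S^0$ are unitary, and
\begin{equation}
S(x,0)-S^0(x,0)=-i\int_0^x\!dx'\,S^0(x,x')W(x')S(x',0).
\end{equation}
Hence $\|S(x,0)-S^0(x,0)\|\le\int_0^x\|W\|$. Replacing $S$ by $S^0$ under the integral at $x=1$ therefore makes an error of norm at most
\begin{equation}
\int_0^1dx\,\|W(x)\|\int_0^xdx'\,\|W(x')\|=\eta_X^2/2 .
\end{equation}
It follows that $S_{e\mu}+\epsilon S_{ee}=A+F+R$, with $|R|\le\eta_X^2/2+|\epsilon|\eta_X$ at every energy. Thus $\|R\|_X\le e_X$.

By eq.~(\ref{eq:P}), $\sqrt{\bar r_X/\rho}=\|A+F+R\|_X$, which differs from $\|A+F\|_X$ by at most $e_X$. Since $\|A\|_X=1$ and $F-\mu_XA$ is orthogonal to $A$,
\begin{equation}
\|A+F\|_X^2=|1+\mu_X|^2+v_X^2 .
\end{equation}
So $\|A+F\|_X$ is the Euclidean length of $(1+\mu_X,v_X)\in\mathbb C\times\mathbb R$. The lengths of two vectors differ by at most the length of their difference, which gives eq.~(\ref{eq:th1}). \hfill$\square$

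\emph{Proof of Theorem~\ref{th:shape}.} Put $\bm\gamma_X=C_X\bm\omega_X$, so that $\bm\omega_X\cdot\bm q=(\bm\gamma_X,\bm q)$ for every $\bm q$. As $(\bm\gamma_X,\bm s_X)=1$, we can write $\bm\gamma_X=\sigma_X^2\bm s_X+\bm\gamma_X^\perp$ with $\bm\gamma_X^\perp$ orthogonal to $\bm s_X$. Then
\begin{equation}
\sum_X(\bm\gamma_X^\perp,\bm\gamma_X^\perp)=\sum_X\bm\omega_X^TC_X\bm\omega_X-\sigma^2=\kappa^2\sigma^2,
\end{equation}
where $\kappa^2=B^{-2}-1$. In particular $B\le1$. Moreover $\bm\omega_X\cdot\bm\lambda_X=\bar r_X+(\bm\gamma^\perp_X,\bm\lambda^\perp_X)$, so
\begin{equation}
\sigma(m-z)=(\bm\gamma^\perp_\rT,\bm\lambda^\perp_\rT)-(\bm\gamma^\perp_\rN,\bm\lambda^\perp_\rN).
\end{equation}
The Cauchy--Schwarz inequality gives $|z-m|\le\kappa y$, which is eq.~(\ref{eq:th2a}).

Now decompose the joint residual along $\bm s_\rT$, along $\bm s_\rN$, along $(\bm\lambda_\rT^\perp,\bm\lambda_\rN^\perp)$, and orthogonally to all three. The last part contributes $\chi^2_{\rm free}$. Therefore
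\begin{align}
Z^2&=\sum_X\frac{(\hat r_X-\bar r_X)^2}{\sigma_X^2}+(y-\xi)^2\nonumber\\
&\ge(Z_0-z)^2+(y-\xi)^2,
\end{align}
again by Cauchy--Schwarz. This proves $Z\ge Z_0-z$. Finally,
\begin{equation}
Z_0-m-\kappa\xi\le(Z_0-z)+\kappa(y-\xi)\le\sqrt{1+\kappa^2}\,Z .
\end{equation}
Multiplying by $B=(1+\kappa^2)^{-1/2}$ gives eq.~(\ref{eq:th2b}). \hfill$\square$

\emph{Proof of Theorem~\ref{th:overlap}.} (a) Let $\nu_X$ be the fractional normalisation error and $I_X=\int s_X^2/c_X\,du$. Inverting $C_X={\rm diag}(c_X)+\nu_X^2\bm s_X\bm s_X^T$ gives $\sigma_X^2=I_X^{-1}+\nu_X^2$. For a probability density $w$ supported where both signals are non-zero, the weights $\omega_X=w/s_X$ are matched, and
\begin{equation}
\bm\omega_X^TC_X\bm\omega_X=\frac1{I_X}\int\frac{w^2}{p_X}\,du+\nu_X^2 .
\label{eq:var}
\end{equation}
Let $\mathcal B\le1$ be the integral in eq.~(\ref{eq:bc}), and take $w=\sqrt{p_\rT p_\rN}/\mathcal B$. Then $\int w^2/p_X\le\mathcal B^{-2}$ for both experiments. So eq.~(\ref{eq:var}) is at most $\sigma_X^2/\mathcal B^2$, and $B\ge\mathcal B$.

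For sharpness, let $\nu_X=0$, $J_X=I_Xp_X$ and $h=J_\rT J_\rN/(J_\rT+J_\rN)$. The choice $w\propto h$ gives $B^2=\sigma^2\int h\,du$. For the data $\bm n_X=\hat r_X\bm s_X$, take the common function
\begin{equation}
r(u)=\frac{J_\rT\hat r_\rT+J_\rN\hat r_\rN}{J_\rT+J_\rN}.
\end{equation}
It has $m=\xi=0$ and $Z^2=(\hat r_\rT-\hat r_\rN)^2\int h\,du=B^2Z_0^2$.

(b) Label each event by $\hat u$, the conditional mean of $u$ given its reconstructed value. Given $\hat u$, the true $u$ is Gaussian with mean $\hat u$ and variance $\tau_X^2=\ell_X^2t_X^2/(\ell_X^2+t_X^2)$. The signal density $\hat p_X$ of $\hat u$ is Gaussian with variance $\ell_X^2-\tau_X^2$. Hence $\hat p_X=\tilde p_X*G_X$, where $\tilde p_X$ is Gaussian with variance $b_X^2$ and $G_X$ is a centred Gaussian with variance $\tau^2-\tau_X^2\ge0$.

Let $\tilde w=\sqrt{\tilde p_\rT\tilde p_\rN}/\tilde{\mathcal B}$ be normalised to one, and weight the events in proportion to $(\tilde w*G_X)/\hat p_X$. In true $u$, both weighted signals equal $\tilde w$ convolved with a Gaussian of variance $\tau^2$. The weights are therefore matched. The integral in eq.~(\ref{eq:var}) becomes
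\begin{equation}
\int\frac{(\tilde w*G_X)^2}{\tilde p_X*G_X}\le\int\frac{\tilde w^2}{\tilde p_X}=\tilde{\mathcal B}^{-2},
\end{equation}
because $(\tilde w*G)^2\le(\tilde p*G)\,[(\tilde w^2/\tilde p)*G]$ by Cauchy--Schwarz. As in (a), $B\ge\tilde{\mathcal B}$. The Gaussian integral for $\tilde{\mathcal B}^2$ is the right side of eq.~(\ref{eq:gauss}). \hfill$\square$

\section{\nova\ and T2K rates with unitary mixing}
\label{app:uni}

We take the event totals from Table~2 of ref.~\cite{NuFit6}; ref.~\cite{NuFit7} reports that the tension has hardly changed since. T2K observed 117 events, or $94.2$ after background subtraction. \nova\ observed 181 events, or $117.3$ after subtraction. With a $5\%$ systematic error on each signal, the variances are $139.2$ and $215.4$.

For NH, eq.~(3.1) of ref.~\cite{NuFit6} approximates the signals by
\begin{align}
s_\rT&=59\,(2.2\sin^2\theta_{23}-0.294\sin\dcp),\nonumber\\
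s_\rN&=104\,(2.4\sin^2\theta_{23}-0.308\sin\dcp).
\label{eq:nufit}
\end{align}
In terms of $\mathcal R=s_\rN/s_\rT$,
\begin{equation}
Z_0=\frac{94.2-117.3/\mathcal R}{\sqrt{139.2+215.4/\mathcal R^2}} .
\end{equation}
The measured ratio is $1.25$. At $\sin\dcp=0$ the prediction is $\mathcal R=1.92$, which gives $Z_0=2.4$. Equation~(\ref{eq:nufit}) omits most of the $\dcp$ dependence of $\mathcal R$, which is about $\pm6\%$ by Appendix~\ref{app:prob}. The lower end, $\mathcal R=1.80$, gives $Z_0=2.0$. For $\sin^2\theta_{23}=0.5$, eq.~(\ref{eq:nufit}) gives $\sigma=0.171$, $0.217$ and $0.294$ at $\sin\dcp=-1$, $0$ and $1$.

The goodness-of-fit values in section~\ref{sec:results} follow from Tables I--III of ref.~\cite{Yu}, for NH. With $\alpha_{10}$, the joint, \nova\ and T2K minima are $158.99$, $61.11$ and $93.91$. The joint minimum exceeds the sum of the other two by $3.97$.

The unitary minima can be read from the fits whose best point is unitary. They are $160.26$ for the joint fit and $61.36$ for \nova. The unitary T2K minimum is at least $94.70$, its value with $\alpha_{11}$ free. It is at most $95.06$, the unitary IH value, since that analysis finds NH to fit T2K best. The unitary excess therefore lies between $3.84$ and $4.20$. The separate fits gain at most $0.25+1.15=1.40$ from $\alpha_{10}$.

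\section{Oscillation probabilities and event numbers}
\label{app:prob}

Take constant density with $n_n=n_e$, and define $a=V_cL/2$, $\Delta=\Delta_{31}L/4E$ and $\Delta'=\Delta-a$. Then $W=a(K-2d_e\Pi_e)$. We expand in $s_{13}$ and $\Delta_{21}/\Delta_{31}$ as in ref.~\cite{Cervera}, with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. Let
\begin{equation}
f(b)=\int_0^1e^{-2ibx}dx,\qquad
g=\frac{f(-a)}{f(\Delta')}=\frac{\Delta'\sin a}{a\sin\Delta'}\,e^{i\Delta}.
\end{equation}
In the basis $\nu_e$, $\nu_{2'}=c_{23}\nu_\mu-s_{23}\nu_\tau$, $\nu_{3'}=s_{23}\nu_\mu+c_{23}\nu_\tau$, the zeroth-order evolution is ${\rm diag}(e^{-2iax},1,e^{-2i\Delta x})$. The unitary amplitude is
\begin{align}
A&=-2i\,s_{13}s_{23}\,\Delta\,e^{-i\dcp}e^{-2ia}f(\Delta')\,(1+\Sigma),\nonumber\\
\Sigma&=\frac{\Delta_{21}}{\Delta_{31}}\frac{s_{12}c_{12}c_{23}}{s_{13}s_{23}}\,e^{i\dcp}g\simeq0.091\,e^{i\dcp}g .
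\end{align}

To first order, $\epsilon=\alpha_{10}^*$, $W_{e\mu}=-a\alpha_{10}^*$ and $W_{e\tau}=-a\alpha_{20}^*$. These entries contribute to eq.~(\ref{eq:F}) as
\begin{align}
e^{2ia}F={}&\alpha_{10}^*\left\{1+ia\,[c_{23}^2f(-a)+s_{23}^2f(\Delta')]\right\}\nonumber\\
&+\alpha_{20}^*\,ia\,s_{23}c_{23}\,[f(\Delta')-f(-a)].
\end{align}
Dividing by $A$, we obtain
\begin{align}
\frac FA&=\frac{i\,e^{i\dcp}}{2s_{13}s_{23}}\,\frac{k_\mu\alpha_{10}^*+k_\tau\alpha_{20}^*}{1+\Sigma},\\
k_\mu&=\frac{\Delta'}{\Delta}(\cot\Delta'+i)+\frac{ia}{\Delta}(s_{23}^2+c_{23}^2\,g),\\
k_\tau&=\frac{ia}{\Delta}\,s_{23}c_{23}\,(1-g).
\end{align}

The other entries of $W$ act only together with $s_{13}$, and we drop $\Sigma$ in them. The diagonal ones shift $\Delta'$ by $a(D_{3'3'}+d_e)/2$. Since $|A|\propto\sin\Delta'/\Delta'$, they add $-k_d(D_{3'3'}+d_e)$ to $\re(F/A)$, where
\begin{equation}
k_d=\frac a2\left(\frac1{\Delta'}-\cot\Delta'\right).
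\end{equation}
The path $\nu_{2'}\to\nu_{3'}\to\nu_e$ adds $-ik_\tau D_{3'2'}/(2s_{23}^2)$ to $F/A$. For $D\ge0$ we have $0\le D_{3'3'}+d_e\le\tr D$ and $|D_{3'2'}|\le\frac12\tr D$.

The quantity $\mu_X$ is the average of $F/A$ over the signal. We approximate it by the value at a central phase. Our beam model has $\Delta_\rT=1.50$ and $\Delta_\rN=1.30$, which correspond to $0.62$ and $1.97$ GeV for $\Delta_{31}=2.5\times10^{-3}$ eV$^2$. Densities of $2.6$ and $2.84$ g/cm$^3$ give $a_\rT=0.074$ and $a_\rN=0.22$. For matched weights we use $\Delta=1.40$ in both experiments. The coefficients are listed in table~\ref{tab:k}.

\begin{table}[t]
\caption{Response coefficients for $\sin^2\theta_{23}=0.5$. The upper rows enter $z$ and the lower rows enter $m$. The symbol $|\delta k|$ denotes the modulus of the difference between the experiments.}
\label{tab:k}
\begin{ruledtabular}
\begin{tabular}{lcccc}
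 & $\Delta$ & $k_\mu$ & $k_\tau$ & $k_d$\\
\hline
T2K & 1.50 & $0.103+0.978i$ & $0.035+0.022i$ & 0.021\\
\nova & 1.30 & $0.345+0.943i$ & $0.099+0.057i$ & 0.043\\
$|\delta k|$ & & 0.244 & 0.073 & 0.023\\
\hline
T2K & 1.40 & $0.201+0.980i$ & $0.036+0.020i$ & 0.019\\
\nova & 1.40 & $0.249+0.938i$ & $0.098+0.062i$ & 0.048\\
$|\delta k|$ & & 0.064 & 0.075 & 0.029\\
\end{tabular}
\end{ruledtabular}
\end{table}

Setting $\Sigma=0$ and $s_{23}^2=0.5$, we find that $\sigma|z|$ or $\sigma|m|$ is at most
\begin{equation}
\frac{|\delta k_\mu||\alpha_{10}|+|\delta k_\tau||\alpha_{20}|}{s_{13}s_{23}}
+\left(2|\delta k_d|+|\delta k_\tau|\right)\tr D .
\end{equation}
With $s_{13}s_{23}=0.105$ and $\sigma=0.18$, rounding upward gives eqs.~(\ref{eq:z}) and (\ref{eq:mnum}). In the region (\ref{eq:box}), $\eta_X\le0.118\,a_X$. With $\bar P_X\simeq0.05$ this gives $e_\rT+e_\rN\simeq0.006$, or $0.07$ in $z$.

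We have checked the leading coefficient in two ways. First, restoring $\Sigma$ replaces $|\delta k_\mu|$ by $0.20$, $0.21$, $0.30$ and $0.27$ at $\dcp=-90^\circ$, $0$, $90^\circ$ and $180^\circ$. With the corresponding $\sigma$ from Appendix~\ref{app:uni}, the coefficient of $|\alpha_{10}|$ in $z$ is about $11$, $9$, $10$ and $12$, all below $13$. The same term modulates the unitary ratio $\mathcal R$ by $2|\Sigma_\rT-\Sigma_\rN|\simeq6\%$.

Second, ref.~\cite{Yu} tabulates event numbers computed with full spectra for NH, $\sin^2\theta_{23}=0.57$ and $|\alpha_{10}|=0.03$. We subtract approximate backgrounds of 21 (T2K) and 64 (\nova) events. At $\dcp=-90^\circ$, $0$ and $90^\circ$, non-unitarity then changes the T2K signal by $21\%$, $18\%$ and $-20\%$. It changes the \nova\ signal by $16\%$, $21\%$ and $-16\%$. The differences correspond to a sinusoid in $\dcp$ of amplitude $0.06$, and eq.~(\ref{eq:z}) allows $0.07$. The coefficient does depend on the beam model: increasing $\Delta_\rT-\Delta_\rN$ by $0.05$ raises it by about $2.6$.

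For Theorem~\ref{th:overlap} we have $d=\ln(1.5/1.3)=0.143$, and we assume signal widths $\ell_\rT=0.25$ and $\ell_\rN=0.20$. The resolution functions of ref.~\cite{Yu} give $t_\rT=0.176$ and $t_\rN=0.11$ at the central energies. Then $\tau^2=0.0207$, $b_\rT^2=0.0418$ and $b_\rN^2=0.0193$, and eq.~(\ref{eq:gauss}) gives $0.930\times0.846=0.79$. This becomes $0.86$ for $d=0.10$, $0.67$ for $d=0.20$, and $0.71$ for $\ell_\rT=0.30$.

\end{document}
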